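\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\D}{\mathbf D}

\title{Flat bands turn positive diagrams into positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}
\keywords{Positive braid, positive link, quasipositivity, Seifert's algorithm}

\begin{document}

\begin{abstract}
We show that Seifert's surface for a positive link diagram becomes the
fiber surface of a closed positive braid when suitable $1$-handles are
attached. For a connected diagram these are flat bands in the projection
sphere, and the crossings are never touched. This gives a short,
elementary proof of the theorem of Rudolph and Nakamura that the surface
is quasipositive, and hence that positive links are strongly
quasipositive. The proof needs neither the quasipositivity of Murasugi
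sums nor a braiding algorithm for surfaces.
\end{abstract}

\maketitle

\section{Introduction; statement of results}

An oriented link diagram $\D$ is \emph{positive} if all its crossings are
positive. Write $S(\D)$ for the surface given by Seifert's algorithm,
with the usual rule that the disk of an inner Seifert circle lies above
the disk of an outer one, and write $L(\D)$ for its boundary. By a
\emph{Hopf plumbing} we mean a surface obtained, up to isotopy, from a
disk by successively plumbing on positive Hopf annuli. Such a surface is
a fiber surface \cite{St}. Following Rudolph \cite{R99}, call a Seifert
surface \emph{quasipositive} if it is an incompressible
($\pi_1$-injective) subsurface of a Hopf plumbing, and call its boundary
\emph{strongly quasipositive}.

\begin{thm}
Let $\D$ be positive. One can attach $1$-handles to $S(\D)$ so as to
obtain the fiber surface of a closed positive braid, which has as many
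crossings as $\D$ if $\D$ is connected. In particular, $S(\D)$ is
quasipositive and $L(\D)$ is strongly quasipositive.
\end{thm}

The last sentence is the main theorem of \cite{R99}.

For $i<j$, put
$\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\sigma_{j-1}
(\sigma_i\cdots\sigma_{j-2})^{-1}\in B_n$. The \emph{braided surface} of
a word in the $\sigma_{i,j}$ is a stack of $n$ parallel disks with one
positively half-twisted band for each letter. The band for
$\sigma_{i,j}$ joins disks $i$ and $j$, passing outside the disks
between them.

\begin{cor}\label{word}
The Seifert circles of a positive diagram $\D$ can be numbered, and its
crossings ordered, so that $S(\D)$ is isotopic to the braided surface of
$\prod_x\sigma_{i(x),j(x)}$. Here $x$ runs over the crossings, and
$i(x)<j(x)$ are the numbers of the circles that meet at $x$.
\end{cor}

This is quasipositivity in its original, braid-theoretic sense. It also
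follows from Yamada's algorithm; see Remark~(1). We include it to show
that our proof reaches both definitions without using their equivalence.

The description of Seifert's algorithm in \cite{R99} does not prescribe
the heights of the disks. It asks for an embedded surface in
$\mathbb C\times\mathbb R$ in which each disk projects homeomorphically
onto the plane disk bounded by its Seifert circle, and each band lies
over its crossing with the correct twist. The proof adapts to all such
surfaces.

\begin{cor}\label{heights}
For any choice of heights, Seifert's surface for a positive diagram
becomes a Hopf plumbing when suitable $1$-handles are attached. It is
therefore quasipositive.
\end{cor}

\subsection*{Remarks}
(1) The quasipositivity of $S(\D)$ was proved independently by Rudolph
\cite{R99} and Nakamura \cite{N}, and the known proofs are of two main
kinds.

Rudolph's proof is a double induction. It rests on his theorem that
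Murasugi sums of quasipositive surfaces are quasipositive \cite{R98},
together with the characterization in \cite{R92}. The proof of Feller,
Lewark and Lobb \cite{FLL}, which also covers some almost positive
diagrams, is an induction with seven cases and uses the same theorem on
Murasugi sums.

Nakamura's proof uses Yamada's braiding algorithm \cite{Y}, and
\cite[Remark~3]{R99} reports another that uses Vogel's \cite{V}. These
algorithms keep the link fixed and leave the class of positive diagrams.
One must then follow the surface through each move, allowing bands to
pass over other Seifert circles; see \cite[Section~6]{HIK}.

Recently Iida and Suzuki \cite{IS} proved, by contact topology, the much
more general result that every Seifert surface realizing Bennequin's
bound is quasipositive.

\smallskip
(2) The ingredients below are old. Joining two Seifert disks by a flat
band is Rudolph's idea; he applies it to outermost circles, and
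\cite{FLL} applies it to diagrams without nesting. The arcs of
Lemma~\ref{arc}, and the fact that a diagram without them is a closed
braid, come from Yamada and Vogel. Lemma~\ref{hopf} is the classical
plumbing of positive braid surfaces, which goes back to Stallings
\cite{St}.

What we add is the observation that a flat band can be attached along
\emph{every} such arc, whether or not the circles are nested. Each step
then leads from a positive diagram to a positive diagram, and the process
ends at a positive braid. No theorem about quasipositive surfaces is
needed.

\smallskip
(3) For example, the five-crossing positive diagram of the knot $5_2$ has
four Seifert circles. Two flat bands turn it into the closure of
$\sigma_1^5\in B_2$, and Corollary~\ref{word} gives the word
$\sigma_{1,3}^2\sigma_{2,3}\sigma_{2,4}\sigma_{1,4}\in B_4$.

\section{Proof that flat bands lead to a positive braid}

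We first restate Seifert's algorithm. Let $\Sigma\subset S^3$ be the
projection sphere and $B$ the ball below it. Smooth each crossing of a
positive diagram and mark its place by an arc joining the two smoothed
strands. The result is a system of disjoint oriented circles and disjoint
\emph{crossing arcs} in $\Sigma$. Each arc runs, in the complement of the
circles, from the left side of one circle to the right side of another.
Conversely, every such system encodes a positive diagram.

To build $S(\D)$, span the circles $o$ by disjoint disks $h_o$ properly
embedded in $B$, and add a narrow, positively half-twisted band along
each crossing arc. The disk of an outer circle then hangs below those of
the circles inside it, as the usual rule requires. Disjoint disks in a
ball are determined up to isotopy by their boundaries. So the isotopy
type of $S(\D)$ depends only on that of the system in $\Sigma$.

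The circles cut $\Sigma$ into \emph{regions}. Call a boundary circle of a
region $R$ \emph{black} (for $R$) if $R$ lies to its left, and
\emph{white} otherwise. Every crossing arc in $R$ has one black end and
one white end.

\begin{lem}\label{arc}
If $R$ has more than one boundary circle of some color, then two distinct
circles of that color are joined by a proper arc $\alpha\subset R$ that
misses all crossing arcs.
\end{lem}

\begin{proof}
For each circle $o$ of that color, let $K_o$ be the union of $o$ and the
crossing arcs in $R$ that end on $o$. The sets $K_o$ are disjoint, and
together they contain every crossing arc in $R$. Take a generic simple
path through the interior of $R$ from one of these circles to another.
Some two consecutive points at which it meets $\bigcup K_o$ lie in
different sets $K_o$. Let $\alpha$ be the subpath between them. If an end
of $\alpha$ lies on a crossing arc, stop just short of that arc and run
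alongside it to the circle of the chosen color.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose some region has two boundary circles of the same color. Take an
arc $\alpha$ from Lemma~\ref{arc}, joining circles $o$ and $o'$, and
thicken it to a narrow strip $N\subset\Sigma$. Since $o$ and $o'$ have
the same color, surgery along $N$ merges them into one circle,
compatibly with both orientations. Keeping all the crossing arcs, we get
a positive diagram $\D'$ with one circle fewer. The union
$h_o\cup N\cup h_{o'}$ is a disk in $B$ that spans the new circle and
misses the other disks. Pushing its interior off $\Sigma$ shows that
\[
S(\D)\cup N\quad\text{is isotopic to}\quad S(\D').
\]

Repeat this as long as possible. At the end, every region has at most one
boundary circle of each color. So $\Sigma$ is a chain of annuli capped by
two disks, the circles are coherently oriented, and every crossing arc
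spans an annulus. Straightening the annuli one after another, we may take
the circles to be circles of latitude and the arcs to lie on meridians.
This is the diagram of a closed positive braid. If some annulus contains
no crossing arc, add one, which attaches one more $1$-handle. This is
never needed if $\D$ is connected, because merging preserves
connectedness.

The resulting surface $F$ is a stack of disks, each joined to the next by
at least one positive band. Such a surface is well known to be a Hopf
plumbing (apply Lemma~\ref{hopf} below to one disk after another).
Finally, $F$ arises from $S(\D)$ by attaching $1$-handles. Up to homotopy
this adds edges to a graph, so $S(\D)$ is incompressible in $F$.
\end{proof}

For completeness, here is the classical fact just used, with its proof.

\begin{lem}\label{hopf}
Let $W=\Delta\times[0,1]\subset S^3$ be a solid cylinder with bottom
$\Delta_0$ and top $\Delta_1$, and let $F$ be a Hopf plumbing with
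$F\cap W=\Delta_0$. Join $\Delta_1$ to $\partial F$ by $k\ge1$ narrow,
positively half-twisted bands along vertical segments of the wall
$\partial\Delta\times[0,1]$. Then the result is a Hopf plumbing.
\end{lem}

\begin{proof}
Call \emph{upper} the side of the surface that is on top of $\Delta_0$
and $\Delta_1$. As one climbs a band, its upper side faces first toward
the axis of $W$, then along the wall, and finally away from the axis. At
half height all the bands face the same way around the wall. Number them
$b_1,\dots,b_k$ in that direction, and put
$F_j=F\cup\Delta_1\cup b_1\cup\dots\cup b_j$. Then $F_1$ is isotopic to
$F$.

For $j<k$, let $Q$ be the rectangle of the wall from $b_j$ to $b_{j+1}$.
Let $a\subset F_j$ be the proper arc between the feet of $b_{j+1}$ that
follows the bottom of $Q$, the core of $b_j$, and the top of $Q$. Let
$A\subset F_j$ be a strip around $a$. The rectangle meets $\Delta_0$ and
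$b_j$ from the upper side. Its top lies in $\partial F_j$, so it can be
curled around this edge to meet $\Delta_1$ from the upper side too.
Pushing $b_{j+1}$ across $Q$ therefore moves it into a thin collar on the
upper side of $A$. The annulus $A\cup b_{j+1}$ is the surface of the
closed braid $\sigma_1^2$, a positive Hopf annulus. Thus $F_{j+1}$ is
$F_j$ with this annulus plumbed on along $a$.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{word}]
Stop the proof of the Theorem before any crossing arc is added. Draw the
surface of the positive braid as horizontal cross-sections of a vertical
cylinder, joined by bands that run just outside the cylinder at distinct
angles. The subsurface $S(\D)$ consists of all these bands together with
disjoint subdisks of the cross-sections, one for each Seifert circle.

Raise the subdisks by small, distinct amounts, letting the bands lengthen
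or shorten. Each subdisk is now alone at its height. Enlarge it there to
the full cross-section, keeping the feet of its bands fixed. This is an
isotopy, since the bands meet the cylinder only at their feet. With the
disks numbered by height and the crossings ordered by angle, the result
is the stated braided surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{heights}]
Let $S$ be such a surface for $\D$. We use induction on the number of
Seifert circles. If $\D$ is disconnected, then $S$ is a split union,
because the surface of an innermost component of $\D$ lies in a ball
that misses the rest. In that case one more $1$-handle joins the two Hopf
plumbings given by induction into their boundary sum, which is again a
Hopf plumbing. If no circle encloses another, the heights are irrelevant
and the Theorem applies.

So let $\D$ be connected, and let $o$ be innermost among the circles that
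enclose others. Some of the circles inside $o$ have their disks on one
side of $h_o$, say above it. Let $P$ be the union of all those disks and
the bands attached to them. These bands cannot cross $h_o$, so $P$ meets
the remaining surface $S_0$ only along $\partial h_o$. Every component of
$P$ is attached to $h_o$, so no other disk lies between $P$ and $h_o$.
The disks of $P$ have disjoint projections. Hence a vertical isotopy lays
$P$ along the boundary of a thin collar $W$ above $h_o$, with
$W\cap S_0=h_o$.

By induction, attaching $1$-handles to $S_0$ gives a Hopf plumbing $F_0$.
We may take these handles narrow, with feet away from those of $P$, and
push them off the collar, so that $F_0\cap W=h_o$. In the sphere
$\partial W$, the complement of $h_o$ and the disks of $P$ is a single
region, which contains the crossing arcs of $P$. Use Lemma~\ref{arc} to
join disks of equal color by strips in $\partial W$, with feet away from
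all other handles, until only two disks $\Delta_0\supset h_o$ and
$\Delta_1$ remain.

The surface $F_0\cup\Delta_0$ is isotopic to $F_0$, since it arises from
$F_0$ by attaching disks along single boundary arcs. The bands of $P$, of
which there is at least one, span the annulus in $\partial W$ between
$\Delta_0$ and $\Delta_1$. By Lemma~\ref{hopf},
$F_0\cup\Delta_0\cup\Delta_1\cup P$ is a Hopf plumbing. By construction
it is $S$ with $1$-handles attached.
\end{proof}

\end{document}
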